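\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\bf Oscillations and chaos in endemic diseases\\ with fast diffusion of the infected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disease that confers no immunity is expected to settle at a steady level. For the $SIS$ reaction-diffusion model in a heterogeneous territory, Allen, Bolker, Lou and Nevai proved in 2008 that there is a unique endemic state when $R_0>1$, and conjectured that it attracts all positive solutions. We disprove this conjecture in every smooth bounded domain, in every dimension. An integration in time turns the model into a KPP equation coupled with a heat equation for a cumulative unknown. We show that, when the infected diffuse fast, suitable time-independent rates make the endemic state unstable and produce any number of stable periodic solutions, or a chaotic attractor. In fact, up to a circle factor, every flow on a closed manifold can be approximated on an attractor of the model. We also prove that the endemic state is linearly stable, whatever the rates, when the two diffusivities are comparable.
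\end{abstract}

\section{Context and motivation}

Many infections leave no lasting immunity. The simplest description of such a disease is the $SIS$ model, in which individuals pass back and forth between a susceptible and an infected class. In a well-mixed population it reduces to the logistic equation, so the prevalence converges monotonically. Recurrent outbreaks are therefore usually explained by further ingredients, such as seasons, delays or temporary immunity. It is natural to ask whether spatial structure alone can produce them.

The reference model for this question is that of Allen, Bolker, Lou and Nevai~\cite{ABLN}. The two classes diffuse in a bounded territory, and the rates of transmission and recovery depend on the location. These authors defined the basic reproduction number $R_0$ and proved that there is exactly one endemic steady state when $R_0>1$. They conjectured that this state is globally attracting.

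A large literature has grown from their work, dealing with the shape of the endemic state~\cite{Peng}, seasonal rates~\cite{PZ}, or advection~\cite{CL}. Peng and Liu~\cite{PL} proved the conjecture when the two diffusivities are equal, and when the two rates are proportional. For a different model, with mass-action incidence, there may be several endemic states~\cite{CS}. No such obstruction exists for the model of~\cite{ABLN}. To the best of our knowledge, the conjecture has remained open, and so has the linear stability of the endemic state.

The aim of this paper is to answer both questions in the negative, and to show how far the conjecture is from being true. Although it has a single positive steady state, the model has attractors of any dimension, carrying nearly arbitrary dynamics. This already happens on an interval.

The model admits a reformulation resembling that of Berestycki, Roquejoffre and Rossi~\cite{BRR}, who studied an $SIR$ epidemic in which the infected travel fast along a line. Following a classical transformation, they take the time integral of the infected density as the unknown. This eliminates the susceptibles and leaves a problem of KPP type. Here the susceptibles move and are replenished, so their equation cannot be integrated on its own. The sum of the two equations can, a device which is also familiar in the study of global existence~\cite{Pierre}. We again obtain a KPP equation, but its carrying capacity is now set by the cumulative unknown, which solves a heat equation. The resulting lag is what causes the oscillations.

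Several ideas are borrowed. Guidotti and Merino~\cite{GM} showed that a heat equation regulated by a distant sensor may oscillate. The strategy of placing eigenvalues on the imaginary axis and then prescribing a Taylor polynomial of the reduced vector field comes from Fiedler and Pol\'a\v cik~\cite{FP} and Pol\'a\v cik~\cite{Pol}; see also Vakulenko~\cite{Vak}. The difficulty in our case is that the nonlinearity is imposed, and only two positive coefficients are at our disposal.

\section{A model for endemic diseases in a heterogeneous territory}

\subsection{The $SIS$ model with diffusion}

Let $\Omega\subset\RR^N$, $N\geq1$, be a smooth bounded domain. The densities $S(t,x)$ and $I(t,x)$ of susceptible and infected individuals solve
\begin{equation}\label{SIS}
\left\{\begin{array}{ll}
\partial_tS-d_S\Delta S=-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I & (t>0,\ x\in\Omega)\\[8pt]
\partial_tI-d_I\Delta I=\beta(x)\dfrac{SI}{S+I}-\gamma(x)I & (t>0,\ x\in\Omega)\\[8pt]
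\partial_\nu S=\partial_\nu I=0 & (t>0,\ x\in\partial\Omega).
\end{array}\right.
\end{equation}
Here $d_S,d_I$ are positive constants, and $\beta,\gamma$ are positive and H\"older continuous in $\Ob$. All equations in $\Omega$ below carry the Neumann condition. The basic reproduction number is
$$
R_0=\sup_{f\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\beta f^2}{\int_\Omega d_I|\nabla f|^2+\gamma f^2}.
$$
The total population $\int_\Omega(S+I)$ is conserved. Its value plays no role, because a positive multiple of a solution is a solution. The {\em phase space} is the set of positive pairs in $C(\Ob)^2$ with a given total population, and $\Phi_t$ denotes the semiflow on it. By an {\em attractor} we mean a compact invariant set which attracts uniformly one of its neighbourhoods in the phase space. Linear stability refers to perturbations that preserve the total population.

\subsection{The cumulative unknown}\label{sec:cumul}

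We set $\delta:=d_S/d_I$ and choose the unit of time so that $d_S=1$, $d_I=1/\delta$. Let $(S_*,I_*)$ be a positive steady state. Adding the equations shows that $S_*+I_*/\delta$ is constant, and we normalise this constant to $1$. We write
$$
I_*=\delta\psi,\qquad S_*=n:=1-\psi,\qquad n_\delta:=S_*+I_*,\qquad \kappa:=\frac{\delta^2\beta\psi}{n_\delta}.
$$
The rates are recovered from $(\psi,\kappa)$ by
\begin{equation}\label{rates}
\beta=\frac{\kappa n_\delta}{\delta^2\psi},\qquad \gamma=\frac{\kappa n+\delta\Delta\psi}{\delta^2\psi}.
\end{equation}
Conversely, call a pair $\psi,\kappa\in C^\infty(\Ob)$ {\em admissible} if $0<\psi<1$ and $\kappa>0$ in $\Ob$, and $\partial_\nu\psi=0$. For small $\delta$, \eqref{rates} then defines smooth positive rates for which $(n,\delta\psi)$ is a steady state. The test function $f=\psi$ shows that $R_0>1$.

Put $h:=I/I_*$, $s:=S-n$ and $Lh:=\psi^{-2}\operatorname{div}(\psi^2\nabla h)$. The reaction term in the equation for $I$ equals $-h\Delta\psi+\kappa\psi g$, where
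\begin{equation}\label{g}
g=\frac{h\,(S-nh)}{S+I}=h\Big(1-\frac{n_\delta h}{S+I}\Big).
\end{equation}
Hence \eqref{SIS} reads
\begin{equation}\label{sh}
\delta\partial_th=Lh+\kappa g,\qquad \partial_ts=\Delta s+(h-1)\Delta\psi-\kappa\psi g.
\end{equation}

Consider now a solution with the same total population as $(S_*,I_*)$. Let $v_0$ solve $\Delta v_0=(S+I)|_{t=0}-n_\delta$, and define
$$
v(t,x):=v_0(x)+\int_0^t\big(d_S(S-S_*)+d_I(I-I_*)\big)(t',x)\,dt'.
$$
If the susceptibles did not move, this would essentially be the cumulative density of infected used in~\cite{BRR}. Integrating the sum of the equations in time gives $S+I=n_\delta+\Delta v$. The susceptibles are thus eliminated, and we are left with
\begin{equation}\label{hv}
\left\{\begin{array}{l}
\delta\partial_th=Lh+\kappa h\Big(1-\dfrac{h}{1+\Delta v/n_\delta}\Big)\\[10pt]
\partial_tv=\Delta v+(1-\delta)\psi\,(h-1).
\end{array}\right.
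\end{equation}
The first equation is of KPP type. Since $v$ enters it only through its Laplacian, we use as a state variable
$$
u:=\Delta v=s+\delta\psi(h-1)\in X:=\Big\{u\in C(\Ob):\ \int_\Omega u=0\Big\}.
$$

\subsection{Organization of the paper}

Section~\ref{sec:analysis} recalls what is known and states the main results. In Section~\ref{sec:pockets} we derive from~\eqref{hv} a scalar equation for $v$ and outline the construction. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:param} examines the role of $R_0$ and of the ratio $\delta$.

\section{Analysis of the model}\label{sec:analysis}

\subsection{Benchmark: the endemic state}

\begin{Th}[\cite{ABLN,PL}]
Assume that $R_0>1$. Then the phase space contains a unique steady state, the {\em endemic state}. If $d_S=d_I$, or if $\beta/\gamma$ is constant, it attracts all positive solutions.
\end{Th}

We will only use the uniqueness, which can be read from Section~\ref{sec:cumul}. At any positive steady state, $S+\psi h$ is a constant $c$, and $g$ has the sign of $c-h$. The maximum principle gives $h\equiv c$, and the total population gives $c=1$. The special role of equal diffusivities is also visible: when $\delta=1$, the second equation in~\eqref{hv} does not involve $h$.

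\subsection{Dynamics in the presence of fast diffusion}

We denote by $\Theta_V$ the time-one map of a vector field $V$. A closed manifold is a smooth compact manifold without boundary. It need not be connected, and it may be a finite set. Here is our main result.

\begin{Th}\label{thm:main}
Let $\Omega\subset\RR^N$, $N\geq1$, be any smooth bounded domain. Let $V$ be a smooth vector field on a closed manifold $\Sigma$, and let $\mc U$ be an open $C^1$ neighbourhood of $\Theta_V\times\mathrm{id}$ among the diffeomorphisms of $\Sigma\times\mathbb S^1$.

There is $\delta_0>0$ such that, whenever $d_S/d_I<\delta_0$, one can find positive $\beta,\gamma\in C^\infty(\Ob)$ with $R_0>1$ for which the following holds.
\begin{enumerate}
\item System~\eqref{SIS} has an attractor $\mc M$ which contains no steady state, and which is the image of a $C^1$ embedding $\iota$ of $\Sigma\times\mathbb S^1$ into the phase space.
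\item For some $T_*>0$, the map $\iota^{-1}\circ\Phi_{T_*}\circ\iota$ belongs to $\mc U$.
\end{enumerate}
Moreover, the endemic state can be made, at will, linearly unstable or linearly stable.
\end{Th}

In particular, there is an open set of positive initial data whose solutions have no limit as $t\to+\infty$. The conjecture of~\cite{ABLN} is therefore false in every domain. Two choices of $(\Sigma,V)$ deserve to be singled out.

\begin{Cor}\label{cor}
Let $\Omega$ be any smooth bounded domain and $p\geq1$ an integer. If $d_S/d_I$ is small enough, each of the following situations occurs for some smooth positive rates with $R_0>1$ and a linearly unstable endemic state.
\begin{enumerate}
\item (recurrent outbreaks). The phase space contains at least $p$ nonconstant periodic orbits which are orbitally asymptotically stable.
\item (chaos). There is an attractor on which every solution has a positive Lyapunov exponent.
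\end{enumerate}
\end{Cor}

\section{Effects of pockets of infection on the cumulative unknown}\label{sec:pockets}

When $\delta$ is small, $h$ adjusts quickly to its carrying capacity. For a positive $r\in C(\Ob)$, let $\mc H(r)$ be the unique positive solution of the logistic equation
\begin{equation}\label{logistic}
Lh+\kappa h\,(1-h/r)=0.
\end{equation}
It lies between $\min r$ and $\max r$, and depends smoothly on $r$. Near the endemic state, we use on the phase space the coordinates
$$
(u,w)\in Y:=X\times C(\Ob),\qquad w:=h-\mc H(1+u/n).
$$
The endemic state is the origin.

Suppose that the infected are concentrated in a few separate regions, in each of which they mix rapidly. Then $h$ should be nearly constant in each region. By~\eqref{logistic}, this constant should be a harmonic mean of $r$,
$$
H_\mu(r):=\Big(\int\frac{d\mu}r\Big)^{-1}.
$$
This leads to the following definition. A {\em system of pockets} consists of open balls $B_0,\dots,B_K$, with disjoint closures contained in $\Omega$, and, for each $k$, of
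\begin{itemize}
\item a smooth function $\psi_k$, with $0<\psi_k<1$ in $B_k$ and $\psi_k=0$ elsewhere;
\item a probability measure $\mu_k$ with finite support in $B_k$.
\end{itemize}
With $\bar n:=1-\sum\psi_k$, system~\eqref{hv} formally becomes the scalar equation
$$
\partial_tv=\Delta v+\sum_{k=0}^K\big(H_{\mu_k}(1+\Delta v/\bar n)-1\big)\psi_k,
$$
or, in terms of $u=\Delta v$,
\begin{equation}\label{pockets}
\partial_tu=\Delta u+\sum_{k=0}^K\big(H_{\mu_k}(1+u/\bar n)-1\big)\Delta\psi_k.
\end{equation}
Every such equation is indeed a limit of $SIS$ models.

\begin{Prop}\label{pro:approx}
Consider a system of pockets and a time $T>0$. Let $\mc B\subset X$ be a ball centred at $0$, such that the solutions of~\eqref{pockets} starting in $\mc B$ satisfy $|u|\leq\bar n/20$ on $[0,T]$. Let $\Psi_0$ be the time-$T$ map of~\eqref{pockets}.

For each $\tau>0$, there are an admissible pair $(\psi,\kappa)$ and $\delta_0>0$ with the following property. For $\delta<\delta_0$, the rates~\eqref{rates} are positive and $\Phi_T$, written in the coordinates $(u,w)$, is within $\tau$ of the map
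$$
(u,w)\mapsto(\Psi_0(u),0)
$$
in the $C^1$ norm on $\mc B\times\{\|w\|_\infty<1/10\}$.
\end{Prop}

Let us sketch the rest of the argument. If there is only one pocket, and $\mu_0$ is the Dirac mass at the centre $x_0$ of $B_0$, then~\eqref{pockets} is the linear equation $\partial_tu=Au$, where
\begin{equation}\label{A}
Au:=\Delta u+\frac{u(x_0)}{1-\psi_0(x_0)}\,\Delta\psi_0.
\end{equation}
We take $\psi_0=P(\Delta)\varphi$, where $P$ is a polynomial and $1-\varphi$ vanishes to high order at $x_0$. The roots of $P$ are then eigenvalues of $A$, and we place them on the imaginary axis. The first pocket thereby acts as a family of undamped oscillators.

We then add weak pockets, which couple these oscillators through harmonic means. Such means generate all Taylor polynomials. The constraint $\psi_k\geq0$ could restrict the directions in which the weak pockets act. It does not, because there are positive functions of the form $P(\Delta)\zeta$, and these have no effect on the oscillators. Any small coupling can thus be produced, and it governs the dynamics over many periods.

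\section{Proofs of the results}\label{sec:proofs}

\subsection{From the $SIS$ model to the pockets}

\begin{proof}[Proof of Proposition~\ref{pro:approx}]
We pass to three successive limits.

\smallskip
{\em Truncation.}\\
Let $J:=[4/5,6/5]$. Let $\vartheta:\RR\to J$ be smooth, with bounded derivatives, and equal to the identity on $[9/10,11/10]$. In~\eqref{sh} we have
$$
g=\frac{h\,(r-h)}{r+\delta h\psi/n},\qquad r=1+s/n.
$$
We replace this $r$ by $r=\vartheta(1+s/n)$, and we truncate~\eqref{pockets} in the same way, calling its unknown $s$ as well. The convergence of $s$ will be uniform on $[0,T]\times\Ob$ in each limit. The assumption on $\mc B$ then shows that the truncation is inactive for the solutions in the statement.

A prime will denote the derivative with respect to the initial datum, in a given direction. For $h,r\in J$ we have $1-2h/r\leq-1/3$. If $r$ takes values in $J$ and $h=\mc H(r)$, then $h'=D\mc H(r)r'$ solves
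\begin{equation}\label{hprime}
Lh'+\kappa\big((1-2h/r)h'+(h/r)^2r'\big)=0.
\end{equation}
So $\|h'\|_\infty\leq7\|r'\|_\infty$ by the maximum principle, whatever $\psi$ and $\kappa$ are.

\smallskip
{\em A compactness argument.}\\
In each limit, $s$ and $s'$ solve equations of the form
$$
\partial_ts=\Delta s+F,\qquad\partial_ts'=\Delta s'+F'.
$$
In the limiting equation, $F$ is a bounded $C^1$ function of $s\in C(\Ob)$ with bounded derivative. To prove convergence uniformly over bounded data and bounded directions, it suffices to consider an arbitrary sequence of such data and directions.

Suppose that $F$ and $F'$ are bounded along the sequence. After extraction, the initial values converge weakly-$*$ in $L^\infty$ and, by parabolic estimates, $(s,s')$ converges locally uniformly in $(0,T]\times\Ob$. Suppose also that, for each $t>0$, $F$ and $F'$ converge in $L^1(\Omega)$ to the corresponding terms of the limiting equation, evaluated at the limit of $(s,s')$. By Duhamel's formula, this limit is the bounded mild solution of the limiting equation and of its linearisation, which is unique by Gronwall's lemma.

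The solutions of the limiting equation with the same sequence of data have the same limit. So the differences tend to $0$ locally uniformly for $t>0$. As they are $O(t)+o(1)$, they tend to $0$ uniformly on $[0,T]$. It remains to check the two suppositions in each case.

\smallskip
{\em First limit: measures with a density.}\\
Choose smooth positive functions $b$ on $\Ob$ such that, for every $k$,
$$
\tilde\mu_k:=\frac{b\,\psi_k^2\,dx}{\int b\,\psi_k^2}\rightharpoonup\mu_k.
$$
For instance, mollify each $\mu_k$, divide by $\psi_k^2$, sum over $k$ and add a small constant. If $r$ and $r'$ converge uniformly, then $H_{\tilde\mu_k}(r)$ and $DH_{\tilde\mu_k}(r)r'$ converge to the corresponding quantities for $\mu_k$. The bounds are clear. We may thus fix $b$ and replace $\mu_k$ by $\tilde\mu_k$.

\smallskip
{\em Second limit: separation of the pockets.}\\
For small $\eta>0$, take the admissible pair
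$$
\psi:=\eta+\sum_k\psi_k,\qquad\kappa:=\eta b,
$$
and consider~\eqref{sh} with $\delta=0$. That is, $h=\mc H(r)$ and
$$
F=(h-1)\sum_k\Delta\psi_k-\eta b\psi g,\qquad g=h(1-h/r).
$$
Both $F$ and its derivative are bounded independently of $\eta$. Let $\eta\to0$, with $r\to r_\infty$ and $r'\to r'_\infty$ uniformly. We have
\begin{equation}\label{div}
-\operatorname{div}(\psi^2\nabla h)=\eta b\psi^2g.
\end{equation}
Multiplying by $h$ gives $\int\psi^2|\nabla h|^2\leq C\eta$. Since $h$ is bounded, a subsequence converges in $L^1(B_k)$ to a constant $a_k\in J$.

Now test~\eqref{div} with a smooth function equal to $1$ on $B_k$ and to $0$ on the other balls. Its gradient vanishes unless $\psi=\eta$, so the left-hand side is $O(\eta^{3/2})$. Dividing by $\eta$ we find
$$
\int a_k(1-a_k/r_\infty)\,d\tilde\mu_k=0,\qquad\text{that is,}\quad a_k=H_{\tilde\mu_k}(r_\infty).
$$
By~\eqref{hprime}, the bounded function $h'$ also solves an equation of the form~\eqref{div} with a bounded $g$. So it converges in $L^1(B_k)$ to a constant $a_k'$, and
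$$
\int\big((1-2a_k/r_\infty)a_k'+(a_k/r_\infty)^2r_\infty'\big)\,d\tilde\mu_k=0.
$$
This says that $a_k'=a_k^2\int r'_\infty r_\infty^{-2}\,d\tilde\mu_k=DH_{\tilde\mu_k}(r_\infty)r_\infty'$, as required. We now fix $\eta$, and hence $\psi$ and $\kappa$.

\smallskip
{\em Third limit: $\delta\to0$.}\\
Initially, $h=\mc H(1+u/n)+w$ takes values in $J$. It keeps doing so, because $g$ has the sign of $r-h$. For small $\delta$ we have $\kappa\partial_hg\leq-c_0:=-\frac14\min\kappa$ for $h,r\in J$. We use the following consequence of the maximum principle: if $\delta\partial_ty=Ly-cy+f$ on $[t_0,t_1]$, with $c\geq c_0$, then
\begin{equation}\label{mp}
\|y(t_1)\|_\infty\leq e^{-c_0(t_1-t_0)/\delta}\|y(t_0)\|_\infty+c_0^{-1}\sup|f|.
\end{equation}
It gives $\|h'(t)\|_\infty\leq\|h'(0)\|_\infty+C\sup_{[0,t]}\|s'\|_\infty$. By Gronwall's lemma, $s'$ and $h'$ are bounded. So are $F$ and $F'$.

Let $r_\infty,r'_\infty$ be the limits of $r,r'$, and fix $t\in(0,T]$. Apply~\eqref{mp} to $y=h-\mc H(r_\infty(t))$, on a short time interval around $t$. There, $|f|\leq C(|r-r_\infty(t)|+\delta)$. Letting $\delta\to0$ and then shrinking the interval, we obtain
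$$
h\to\mc H(r_\infty)\quad\text{locally uniformly in }(0,T]\times\Ob.
$$
The coefficients of the equation for $h'$ therefore converge to those of~\eqref{hprime}. The same argument, applied to $h'-D\mc H(r_\infty(t))r'_\infty(t)$, gives $h'\to D\mc H(r_\infty)r'_\infty$. This identifies the limits of $F$ and $F'$.

Finally, $u-s$ and $u'-s'$ are $O(\delta)$. So $u(T)$ and $u'(T)$ have the required limits, and the two convergences just proved show that $w(T)$ and $w'(T)$ tend to $0$.
\end{proof}

\subsection{The model with one pocket}

\begin{Lemma}\label{lem:osc}
Let $m\geq1$, and let $B_0,\dots,B_K$ be open balls with disjoint closures contained in $\Omega$. There exist $\omega>0$ and a smooth function $\psi_0$, with $0<\psi_0<1$ in $B_0$ and $\psi_0=0$ elsewhere, such that the operator~\eqref{A} on $X$ has the following properties.
\begin{enumerate}
\item[$(i)$] Its spectrum in $\{\Re\lambda\geq0\}$ consists of the algebraically simple eigenvalues $\pm i\omega,\dots,\pm im\omega$. We call $E\subset X$ the corresponding real subspace and $\Pi$ the spectral projection onto it.
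\item[$(ii)$] For $k\geq1$, no nonzero element of $E$ is constant on $B_k$.
\item[$(iii)$] For $k\geq1$, every element of $E$ can be written $\Pi\Delta\chi$, with $\chi$ smooth, positive in $B_k$ and zero elsewhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\Re\lambda\geq0$, set $Q_\lambda:=\lambda(\lambda-\Delta)^{-1}$, where $Q_0$ is the mean value. By the spectral theorem, $Q_\lambda$ is a contraction of $L^2$. If $f$ is in the domain of all powers of the Neumann Laplacian, it follows that
\begin{equation}\label{Qbound}
\|\Delta^jQ_\lambda f\|_2\leq\|\Delta^jf\|_2\qquad(j\geq0).
\end{equation}
If moreover $\Delta^jf(x_0)=0$ for $0\leq j<2m$, then every polynomial $p$ of degree at most $2m$ satisfies
\begin{equation}\label{factor}
\big(Q_\lambda\,p(\Delta)f\big)(x_0)=p(\lambda)\,(Q_\lambda f)(x_0).
\end{equation}
Indeed, $p(\Delta)-p(\lambda)=(\lambda-\Delta)\tilde p(\Delta)$ with $\deg\tilde p<2m$.

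For each $k$, fix a smooth $\zeta_k$, with $0<\zeta_k\leq1$ in $B_k$ and $\zeta_k=0$ elsewhere. We require that $\zeta_k=1$ near the centre and that $\zeta_k=e^{-1/d(x)}$ in $B_k$ near $\partial B_k$, where $d(x)=\operatorname{dist}(x,\partial B_k)$.

\smallskip
{\em Step 1. A profile whose transform has no zeros.}\\
Set
$$
\phi(y):=e^{-|y|^2/4}\sum_{j<2m}\frac{(|y|^2/4)^j}{j!},\qquad\varphi_0(x):=\phi\Big(\frac{x-x_0}\ell\Big)\zeta_0(x).
$$
We have $0<\phi<1$ away from the origin. Also, $1-\phi$ is a power series in $|y|^2$ whose first term is a positive multiple of $|y|^{4m}$. We claim that, for small $\ell>0$,
\begin{equation}\label{nozero}
\inf_{\Re\lambda\geq0}\big|(1+\ell^2\lambda)^{2m}\,Q_\lambda(1-\varphi_0)(x_0)\big|>0.
\end{equation}

Consider first the whole space. Let $\Gamma_{2m}$ and $\Gamma_{N/2}$ be independent gamma variables with the indicated shape parameters, and let $Z:=\Gamma_{2m}/\Gamma_{N/2}$. We have $1-\phi(y)=\mathbb P(\Gamma_{2m}\leq|y|^2/4)$. Under the heat kernel at time $t$, $|y|^2/4$ has the law of $t\Gamma_{N/2}$. Hence $e^{t\Delta}(1-\phi)(0)=\mathbb P(Z\leq t)$, and so, in $\RR^N$,
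$$
Q_\lambda(1-\phi)(0)=\mathbb E\,e^{-\lambda Z}\qquad(\Re\lambda>0).
$$
The quotient of two independent gamma variables is infinitely divisible~\cite{IK}. By the L\'evy--Khintchine formula, $\mathbb E\,e^{-\lambda Z}\neq0$ for $\Re\lambda\geq0$. Put $f:=(1+\Delta)^{2m}\phi$. Identity~\eqref{factor} holds in $\RR^N$ as well, and gives
\begin{equation}\label{whole}
1-Q_\lambda f(0)=(1+\lambda)^{2m}\,\mathbb E\,e^{-\lambda Z}\neq0.
\end{equation}
By continuity, this extends to $\Re\lambda\geq0$, $\lambda\neq0$.

We return to $\Omega$, pass to the variable $y=(x-x_0)/\ell$, and rename $\ell^2\lambda$ as $\lambda$. By~\eqref{factor}, the quantity in~\eqref{nozero} equals $1-U(0)$, where $U=Q_\lambda f_\ell$ in the dilated domain. Here $f_\ell$ has compact support and tends to $f$ in every $H^j(\RR^N)$ as $\ell\to0$.

Suppose that $U(0)\to1$ along a sequence with $\ell\to0$ and $\Re\lambda\geq0$. By~\eqref{Qbound} and interior elliptic estimates, a subsequence of $U$ converges in $C^\infty_{loc}$ to some $U_\infty\in L^2(\RR^N)$ with $U_\infty(0)=1$. We may assume that $\lambda$ has a limit $\lambda_\infty$, possibly infinite. Recall that $(\lambda-\Delta)U=\lambda f_\ell$.
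\begin{itemize}
\item If $\lambda_\infty=0$, then $U_\infty$ is harmonic, so it vanishes.
\item If $\lambda_\infty=\infty$, then $U_\infty=f$, and $1-f(0)=\Delta^{2m}(1-\phi)(0)>0$.
\item Otherwise $U_\infty=Q_{\lambda_\infty}f$, and~\eqref{whole} applies.
\end{itemize}
Each case contradicts $U_\infty(0)=1$. This proves~\eqref{nozero}, and we fix $\ell$.

\smallskip
{\em Step 2. The sign conditions.}\\
Let
$$
P(\lambda):=\prod_{j=1}^m\Big(1+\frac{\lambda^2}{j^2\omega^2}\Big).
$$
Its coefficients are nonnegative, and all but the constant one tend to $0$ as $\omega\to+\infty$. We claim that, for large $\omega$,
\begin{equation}\label{signs}
0<P(\Delta)\varphi_0<1\ \text{ in }B_0,\qquad P(\Delta)\zeta_k>0\ \text{ in }B_k.
\end{equation}
If $a$ is smooth and positive on $\overline B_k$, then $\Delta^j(a\zeta_k)=a\zeta_kd^{-4j}(1+O(d))$ near $\partial B_k$. So $P(\Delta)(a\zeta_k)>0$ in a collar which does not depend on $\omega$. In the rest of $B_k$, $a\zeta_k$ has a positive lower bound, and $P(\Delta)(a\zeta_k)\to a\zeta_k$ uniformly. This gives both lower bounds.

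Near $x_0$, we have $\Delta^j(1-\varphi_0)=c_j|x-x_0|^{4m-2j}(1+o(1))$ with $c_j>0$, for $0\leq j\leq2m$. So $1-P(\Delta)\varphi_0=P(\Delta)(1-\varphi_0)$ is positive in a ball around $x_0$ which does not depend on $\omega$. Outside this ball, $1-\varphi_0$ has a positive lower bound, and we conclude as before. We fix $\omega$ such that~\eqref{signs} holds.

\smallskip
{\em Step 3. Definition of $\psi_0$.}\\
With the choice $\psi_0=P(\Delta)\varphi_0$, the oscillating modes would vanish outside $B_0$. We correct it slightly.

For $0<|j|\leq m$, let $\lambda_j:=ij\omega$, and let $G_j$ be the Neumann Green function of $\lambda_j-\Delta$ with pole $x_0$. Then $G_{-j}=\overline{G_j}$, and $\Delta G_j=\lambda_jG_j$ away from $x_0$. The function $G_j$ does not vanish on any open set. For $N\geq2$ this follows from analyticity. For $N=1$, it would otherwise vanish on one whole side of $x_0$, whereas $\overline{G_j(x_0)}=\int(\lambda_j|G_j|^2+|\nabla G_j|^2)\neq0$. The eigenvalues $0,\lambda_{\pm1},\dots,\lambda_{\pm m}$ being distinct, we deduce that
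\begin{equation}\label{indep}
1,\ G_{\pm1},\dots,G_{\pm m}\ \text{ are linearly independent on }B_k\quad(k\geq1).
\end{equation}

Let $\theta$ be smooth, equal to $0$ near $x_0$ and to $1$ outside a compact subset of $B_0$. For $\sigma>0$, define the real functions
$$
\varphi:=\varphi_0+\sigma\theta\sum_{0<|j|\leq m}G_j,\qquad\psi_0:=P(\Delta)\varphi.
$$
Since $P(\lambda_j)=0$, the difference $\psi_0-P(\Delta)\varphi_0$ is $\sigma$ times a fixed function of $C_c^\infty(B_0)$. By~\eqref{signs}, $\psi_0$ has the required signs for small $\sigma$. Moreover, by~\eqref{factor}, \eqref{Qbound} and interior estimates, replacing $\varphi_0$ by $\varphi$ changes the quantity in~\eqref{nozero} by $O(\sigma)$, uniformly in $\lambda$. We fix $\sigma$ so small that~\eqref{nozero} holds for $\varphi$ too.

\smallskip
{\em Step 4. The spectrum.}\\
For $\Re\lambda\geq0$, the operator $\lambda-\Delta$ is invertible on the complexification of $X$. Set
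$$
e_\lambda:=(\lambda-\Delta)^{-1}\Delta\psi_0=Q_\lambda\psi_0-\psi_0,\qquad\mc D(\lambda):=1-\psi_0(x_0)-e_\lambda(x_0).
$$
Wherever $\mc D(\lambda)\neq0$, a direct computation gives
\begin{equation}\label{res}
(\lambda-A)^{-1}f=(\lambda-\Delta)^{-1}f+\frac{\big((\lambda-\Delta)^{-1}f\big)(x_0)}{\mc D(\lambda)}\,e_\lambda.
\end{equation}
By~\eqref{factor},
$$
\mc D(\lambda)=Q_\lambda(1-\psi_0)(x_0)=P(\lambda)\,Q_\lambda(1-\varphi)(x_0).
$$
So the zeros of $\mc D$ in $\{\Re\lambda\geq0\}$ are the $\lambda_j$, and they are simple.

With $P_j(\lambda):=P(\lambda)/(\lambda_j-\lambda)$, we have $e_{\lambda_j}=\Delta P_j(\Delta)\varphi$. Outside $B_0$ this equals $\sigma\lambda_jP_j(\lambda_j)G_j$, which is a nonzero multiple of $G_j$. Thus~\eqref{res} has at each $\lambda_j$ a simple pole with a residue of rank one. This proves $(i)$, with
\begin{equation}\label{Pi}
\Pi f=\sum_{0<|j|\leq m}\frac{e_{\lambda_j}}{\mc D'(\lambda_j)}\int_\Omega G_jf.
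\end{equation}
Property $(ii)$ follows from~\eqref{indep}.

Finally, let $k\geq1$. For smooth $\chi$ supported in $\overline B_k$, we have $\int G_j\Delta\chi=\lambda_j\int G_j\chi$. By~\eqref{indep} and~\eqref{Pi}, the map $\chi\mapsto\Pi\Delta\chi$ sends $C_c^\infty(B_k)$ onto $E$. It also sends $P(\Delta)\zeta_k$ to $0$, since $\int G_jP(\Delta)\zeta_k=P(\lambda_j)\int G_j\zeta_k=0$. By~\eqref{signs}, adding a large multiple of $P(\Delta)\zeta_k$ to any $\chi\in C_c^\infty(B_k)$ makes it positive in $B_k$. This proves $(iii)$.
\end{proof}

\subsection{The model with several pockets}

For a finite-dimensional space $E\subset X$ and an integer $D\geq1$, let $\mc P$ be the space of real polynomials on $E$ of degree at most $D$ which vanish at $0$.

\begin{Lemma}\label{lem:jets}
Let $B\subset\Omega$ be a ball on which no nonzero element of $E$ is constant. As $\mu$ ranges over the probability measures with finite support in $B$, the Taylor polynomials of degree $D$ at $0$ of the functions $E\ni u\mapsto H_\mu(1+u)-1$ span $\mc P$.
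\end{Lemma}

\begin{proof}
Let $M=\dim E$ and fix $y_0\in B$. By assumption, the linear forms $u\mapsto u(y_0)-u(y)$, $y\in B$, span the dual of $E$. So there are $y_1,\dots,y_M\in B$ such that the functions
$$
\xi_j(u):=\frac{1+u(y_0)}{1+u(y_j)}-1\qquad(1\leq j\leq M)
$$
are local coordinates at $0$. If $\mu$ gives the weights $t_1,\dots,t_M$ to $y_1,\dots,y_M$ and the remaining weight to $y_0$, then
$$
H_\mu(1+u)=\frac{1+u(y_0)}{1+\sum_jt_j\xi_j(u)}.
$$
The Taylor polynomial of $H_\mu(1+u)-1$ depends polynomially on $t$, which ranges over a set with nonempty interior. The span in question therefore contains the coefficient of each monomial $t^\alpha$. For $1\leq|\alpha|\leq D$, this coefficient is a nonzero multiple of the Taylor polynomial of $(1+u(y_0))\xi^\alpha$. The lowest-order terms of these polynomials form a basis of $\mc P$, and hence so do the polynomials themselves.
\end{proof}

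We also need the persistence of invariant manifolds. Let $\Psi$ be a $C^1$ map, defined on an open subset of a Banach space $Y$, which restricts to a diffeomorphism of a compact $C^1$ submanifold $\mc M$ without boundary. We say that $\mc M$ is {\em normally attracting} if, at each $y\in\mc M$, the map induced by $D\Psi(y)$ on the normal space $Y/T_y\mc M$ has norm less than
$$
\min\big\{1,\ \|(D\Psi(y)|_{T_y\mc M})^{-1}\|^{-1}\big\}.
$$
The following result is classical. See~\cite{HPS} in finite dimension, and~\cite{BLZ1,BLZ2} for noninvertible maps of Banach spaces.

\begin{Th}\label{thm:NH}
Let $\mc M$ be normally attracting for $\Psi$. Every map $\tilde\Psi$ which is sufficiently $C^1$-close to $\Psi$ near $\mc M$ has a normally attracting invariant manifold $\tilde{\mc M}$, which attracts uniformly one of its neighbourhoods. It is the image of an embedding of $\mc M$ which tends to the inclusion in $C^1$ as $\tilde\Psi\to\Psi$.
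\end{Th}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ 

\smallskip
{\em Step 1. The target vector field.}\\
For $m$ large, embed $\Sigma$ in $\{z\in\CC^m:\ z_1=1/2,\ |z|<1\}$. The circle acts isometrically on $\CC^m$ by
$$
\mc R_\theta z:=(e^{i\theta}z_1,e^{2i\theta}z_2,\dots,e^{im\theta}z_m).
$$
The map $(\xi,\theta)\mapsto\mc R_\theta\xi$ embeds $\Sigma\times\mathbb S^1$, because $\theta=\arg z_1$ on its image. Call this image $\mc M_0$, and extend $V$ to it by $V(\mc R_\theta\xi):=\mc R_\theta V(\xi)$. With $\pi$ the nearest-point projection on $\mc M_0$, set
$$
W(z):=V(\pi z)-C_0\,(z-\pi z)\ \text{ near }\mc M_0,\qquad W(z):=\pm z\ \text{ near }0.
$$
Using invariant cut-off functions, extend $W$ to a smooth field, supported in the unit ball, which commutes with the $\mc R_\theta$. For large $C_0$, $\mc M_0$ is normally attracting for $\Theta_W$, which acts on it as $\Theta_V\times\mathrm{id}$.

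By Theorem~\ref{thm:NH}, there is $\tau_0\in(0,1)$ such that every smooth field $W_1$ with $W_1(0)=0$ and $\|W_1-W\|_{C^1(|z|\leq3)}<\tau_0$ has the following properties.
\begin{enumerate}
\item[(a)] Its orbits starting in $\{|z|\leq2\}$ stay in $\{|z|\leq2+\tau_0\}$ up to time $1$.
\item[(b)] The map $\Theta_{W_1}$ has a normally attracting invariant manifold in $\{0<|z|<1\}$, on which it is $C^1$-conjugate to an element of $\mc U$.
\item[(c)] The eigenvalues of $D\Theta_{W_1}(0)$ are all outside the unit circle for the sign $+$, and all inside it for the sign $-$.
\end{enumerate}
Choose a polynomial field $W_D$ on $\CC^m=\RR^{2m}$, of some degree $D\geq1$, with $W_D(0)=0$ and $\|W_D-W\|_{C^1(|z|\leq3)}<\tau_0/2$.

\smallskip
{\em Step 2. Choice of the pockets.}\\
Let $K$ be the number of monomials of degree between $1$ and $D$ in $2m$ variables. Take any balls $B_0,\dots,B_K$ with disjoint closures contained in $\Omega$, and apply Lemma~\ref{lem:osc}. We identify $E$ with $\CC^m$ in such a way that $e^{tA}|_E=\mc R_{\omega t}$, and we set $T:=2\pi/\omega$. Fix a ball $\mc B\subset X$, centred at $0$, such that $|e^{tA}u|\leq(1-\psi_0)/40$ for $u\in\mc B$ and $0\leq t\leq T$.

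Let $\mu_0$ be the Dirac mass at $x_0$. By Lemma~\ref{lem:jets}, we can choose $\mu_1,\dots,\mu_K$ one after the other, with $\mu_k$ supported in $B_k$, so that the Taylor polynomials of the functions $H_{\mu_k}(1+u)-1$ form a basis of $\mc P$. For small $\rho>0$, there are then vectors $c_k\in E$, of size $O(\rho^{1-D})$, such that the field
$$
F(u):=\sum_{k=1}^K\big(H_{\mu_k}(1+u)-1\big)c_k\qquad(u\in E)
$$
has $T^{-1}\rho W_D(\cdot/\rho)$ as its Taylor polynomial of degree $D$. The remainders vanish to order $D+1$, so
$$
T\rho^{-1}F(\rho z)=W_D(z)+O(\rho)\quad\text{in }C^1(|z|\leq3).
$$
Consider the averaged field
$$
\overline F(z):=\int_0^T\mc R_{-\omega t}F(\mc R_{\omega t}z)\,dt.
$$
Taking the mean over the circle leaves $W$ unchanged and does not increase $C^1$ norms. Hence $W_1:=\rho^{-1}\overline F(\rho\,\cdot)$ satisfies (a)--(c) when $\rho$ is small. We fix such a $\rho$, with also $\{z\in E:|z|\leq3\rho\}\subset\frac12\mc B$.

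By Lemma~\ref{lem:osc}$(iii)$, $c_k=\Pi\Delta\chi_k$, with $\chi_k$ positive in $B_k$ and zero elsewhere. For a large integer $q$, we complete the system of pockets by setting
$$
\psi_k:=\e\chi_k\quad(1\leq k\leq K),\qquad\e:=1/q.
$$

\smallskip
{\em Step 3. One period.}\\
Since $\bar n=1-\e\chi_k$ in $B_k$, equation~\eqref{pockets} reads
$$
\partial_tu=Au+\e\mc F(u)+O(\e^2),\qquad\mc F(u):=\sum_{k=1}^K\big(H_{\mu_k}(1+u)-1\big)\Delta\chi_k.
$$
The remainder is measured in $C^1$ on $\{|u|\leq(1-\psi_0)/10\}$. For small $\e$, the ball $\mc B$ satisfies the assumption of Proposition~\ref{pro:approx}, and Duhamel's formula gives, in $C^1(\mc B)$,
$$
\Psi_0(u)=e^{TA}u+\e\mc G(u)+O(\e^2),\qquad\mc G(u):=\int_0^Te^{(T-t)A}\mc F(e^{tA}u)\,dt.
$$
The map $\mc G$ is bounded in $C^2(\mc B)$. Since $\Pi\mc F=F$ on $E$, we have $\Pi\mc G=\overline F$ on $E$.

We apply Proposition~\ref{pro:approx} with $\tau=\e^2$. It provides $\psi,\kappa,\delta_0$, depending on $q$, such that for all $\delta<\delta_0$
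\begin{equation}\label{period}
\Phi_T(u,w)=\big(e^{TA}u+\e\mc G(u),\,0\big)+O(\e^2)
\end{equation}
in $C^1$ on $\mc B\times\{\|w\|_\infty<1/10\}$. The constant in the remainder is independent of $q$ and $\delta$.

\smallskip
{\em Step 4. Many periods.}\\
Write $Y=E\oplus Y_s$, where $Y_s:=\ker\Pi\times C(\Ob)$, and denote the points of $Y$ by $(z,y)$. The linear map $(u,w)\mapsto(e^{TA}u,0)$ is the identity on $E$. Its spectral radius on $Y_s$ is less than $1$, by Lemma~\ref{lem:osc}$(i)$ and because $A$ is sectorial with compact resolvent. We choose an equivalent norm on $Y_s$ for which this restriction has norm $\alpha<1$, and we use $\max(|z|,\|y\|)$ on $Y$.

Let $(z_j,y_j)$ be the orbit under $\Phi_T$ of a point with $|z_0|\leq2\rho$ and $\|y_0\|\leq\rho_1$, where $\rho_1>0$ is small and independent of $q$. As long as the orbit remains in the domain of~\eqref{period}, we have
$$
\|y_j\|\leq\alpha^j\rho_1+C\e,\qquad z_{j+1}=z_j+\e\overline F(z_j)+O\big(\e(\alpha^j+\e)\big).
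$$
This is the Euler scheme for $\overline F$, with errors whose sum over $q$ steps is $O(\e)$. By (a) and the discrete Gronwall lemma, the orbit remains in the domain for $j\leq q$, and $z_q=\Theta_{\overline F}(z_0)+O(\e)$.

The derivatives with respect to $(z_0,y_0)$ are bounded by $(1+C\e)^j\leq e^C$. They satisfy
$$
\|Dy_j\|\leq\alpha^j+C\e,\qquad Dz_{j+1}=\big(\mathrm{id}+\e D\overline F(z_j)\big)Dz_j+O\big(\e(\alpha^j+\e)\big),
$$
which is the Euler scheme for the linearised equation. We conclude that, as $q\to\infty$ and uniformly in $\delta<\delta_0(q)$,
\begin{equation}\label{limit}
\Phi_{qT}(z,y)\longrightarrow\big(\Theta_{\overline F}(z),0\big)\quad\text{in }C^1\big(\{|z|\leq2\rho,\ \|y\|\leq\rho_1\}\big).
\end{equation}

\smallskip
{\em Step 5. Conclusion.}\\
By (b), the limit in~\eqref{limit} has a normally attracting manifold in $Y$ which avoids the origin, and on which it is conjugate to an element of the open set $\mc U$. We fix $q$ large and put $T_*:=qT$. By Theorem~\ref{thm:NH}, for all $\delta<\delta_0$, the map $\Phi_{T_*}$ has a manifold $\mc M$ with the same properties, which attracts uniformly a neighbourhood $\mc O$.

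For small $t>0$, the set $\Phi_t(\mc M)$ lies in $\mc O$ and is mapped onto itself by $\Phi_{T_*}$. It is therefore contained in $\mc M$. The inclusion $\Phi_t(\mc M)\subset\mc M$ extends to all $t\geq0$, and it is an equality because $\Phi_{T_*}(\mc M)=\mc M$. By continuity of the semiflow, $\mc M$ is an attractor. It contains no steady state, since the only one is the origin.

Finally, $D\Phi_{T_*}(0)$ is the linearised semiflow at the endemic state, at time $T_*$. By (c) and~\eqref{limit}, for large $q$ its spectral radius is larger than $1$ for the sign $+$, and smaller than $1$ for the sign $-$. A change of the unit of time gives the result for arbitrary $d_S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first statement, let $\Sigma$ consist of $p$ points. Then $\mc M$ is a union of $p$ disjoint circles. Each of them is an attractor and carries a flow without rest points, so it is an orbitally asymptotically stable periodic orbit.

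For the second, let $V$ generate the geodesic flow on the unit tangent bundle $\Sigma$ of a closed hyperbolic surface. The map $\Theta_V\times\mathrm{id}$ has a strictly invariant field of cones, around the unstable direction, in which all vectors are uniformly expanded. This property is $C^1$-open, and we choose $\mc U$ so that it holds throughout $\mc U$. At each point of $\mc M$ there is then a tangent vector that grows exponentially.
\end{proof}

\section{The influence of $R_0$ and of the diffusion ratio}\label{sec:param}

The behaviours described above do not require a large $R_0$. In our construction, the positive function $\psi$ solves $d_I\Delta\psi+(\beta n/n_\delta-\gamma)\psi=0$. So $0$ is the principal eigenvalue of this operator, and
$$
\int_\Omega d_I|\nabla f|^2+\gamma f^2\geq\int_\Omega\beta\frac n{n_\delta}f^2\qquad(f\in H^1(\Omega)).
$$
It follows that
$$
1<R_0\leq1+\delta\max\frac\psi{1-\psi}.
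$$
As $\psi$ does not depend on $\delta$, Theorem~\ref{thm:main} holds with $R_0$ as close to $1$ as we wish.

A substantial gap between the diffusivities, on the other hand, is necessary for instability.

\begin{Prop}\label{pro:window}
Assume that $R_0>1$ and that $\delta=d_S/d_I$ satisfies
\begin{equation}\label{window}
|1-\delta|\Big(1+\frac1{2\sqrt\delta}\Big)<1,
\end{equation}
which is the case for $1/2\leq\delta\leq5/3$. Then the endemic state is linearly stable, whatever $\Omega$, $\beta$ and $\gamma$ are.
\end{Prop}

\begin{proof}
The linearised operator is sectorial with compact resolvent, so it suffices to exclude an eigenvalue $\lambda$ with $\Re\lambda\geq0$. Let $f$ and $y$ be the corresponding perturbations of $h$ and of $\partial_tv=S+\psi h-1$. From~\eqref{g} and~\eqref{hv} we get
$$
\delta\lambda f=Lf+\frac\kappa{n_\delta}(y-f),\qquad\lambda y=\Delta y+(1-\delta)\lambda\psi f.
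$$
Conservation of the total population gives $\int\big(y-(1-\delta)\psi f\big)=0$.

If $\lambda=0$, then $y$ is constant and $f=y$. Thus $y\int n_\delta=0$, and the perturbation vanishes.

If $\lambda\neq0$, then $f\not\equiv0$, and we normalise by $|\lambda|\int\psi^2|f|^2=1$. Set
$$
a:=\int\psi^2|\nabla f|^2,\qquad b:=\int|\nabla y|^2,\qquad c:=|\lambda|\int|y|^2.
$$
Multiply the second equation by $\bar y$ and take the modulus. Since $\Re\lambda\geq0$, we find $b^2+c^2\leq(1-\delta)^2c$. Hence $c\leq(1-\delta)^2$ and $b\leq(1-\delta)^2/2$.

Next, multiply the first equation by $\psi^2(\bar f-\bar y)$:
$$
a+\int\frac{\kappa\psi^2}{n_\delta}|f-y|^2+\delta\frac\lambda{|\lambda|}=\int\psi^2\nabla f\cdot\nabla\bar y+\delta\lambda\int\psi^2f\bar y.
$$
Because $\psi<1$, this gives
$$
\sqrt{a^2+\delta^2}\leq\sqrt{ab}+\delta\sqrt c\leq|1-\delta|\big(\sqrt{a/2}+\delta\big).
$$
The left-hand side is at least $\sqrt{2a\delta}$, and at least $\delta$. Dividing by it, we contradict~\eqref{window}.
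\end{proof}

\section{Discussion and conclusions}

We have studied the long-time behaviour of the $SIS$ model of~\cite{ABLN}. As in~\cite{BRR}, an integration in time eliminates the susceptibles and leads to a KPP equation. Here the cumulative unknown diffuses and acts back on the carrying capacity, with quite different consequences. Our findings are the following.
\begin{enumerate}
\item The endemic state need not attract all positive solutions, and it need not be linearly stable. This holds in every smooth bounded domain, which settles the conjecture of~\cite{ABLN}.

\item Heterogeneity and movement suffice to produce stable recurrent outbreaks, in any number, as well as chaos. Neither seasons, nor delays, nor immunity are needed, and $R_0$ may be arbitrarily close to $1$.

\item These regimes may coexist with a linearly stable endemic state. The outcome then depends on the initial data, and cannot be predicted from the steady state and its spectrum.

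\item Instability requires a gap between the two diffusivities. For $1/2\leq d_S/d_I\leq5/3$, no choice of the territory or of the rates can produce it.
\end{enumerate}

Our rates are large and carefully designed, and the oscillations we construct have small amplitude. By Theorem~\ref{thm:NH} the attractors survive small changes of the rates, but we do not claim that they are typical.

Some questions remain open. We do not know whether the endemic state can be unstable when $d_S>d_I$, nor whether it is globally attracting in the range of Proposition~\ref{pro:window}. It would also be interesting to find the exact set of ratios $d_S/d_I$ for which linear stability holds for all rates.

\end{document}
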